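\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\FPT}{\textsf{FPT}}

\title{MILPs with Small Treedepth via Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed integer linear programming (MILP) is fixed-parameter tractable in the largest coefficient $a$ and the treedepth $d$ of the constraint matrix. Brand, Kouteck\'y and Ordyniak proved this by reducing to the pure integer case. The difficult step of their reduction is a bound on the denominators of optimal solutions.

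We prove such a bound by one short induction that uses only elementary row operations. All leaves of a treedepth decomposition can be eliminated in a single round, which raises the largest coefficient from $a$ to at most $2a^2$. After $d$ rounds no variable is left.

The inverse of every invertible submatrix therefore has denominators at most $(2a)^{2^d-1}$, and the exponent of $a$ is optimal.
\end{abstract}

\section{Introduction}
Integer linear programming (ILP) is \textsf{NP}-hard, and much of its theory concerns constraint matrices for which it becomes easy. One such class consists of the matrices with small coefficients and small treedepth~\cite{KLO,EHKKLO}. It covers $n$-fold, tree-fold, $2$-stage and multi-stage stochastic programs.

The \emph{primal graph} $G_P(A)$ of a matrix $A$ joins two columns whenever some row is non-zero in both, and the \emph{dual graph} is $G_D(A):=G_P(A^\intercal)$. We write $\td_P(A)$ and $\td_D(A)$ for their treedepths (see Section~\ref{sec:td}), and $\|A\|_\infty$ for the largest absolute value of an entry. Our parameters are
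\[
a:=\max\{1,\|A\|_\infty\} \qquad\text{and}\qquad d:=\min\{\td_P(A),\td_D(A)\}.
\]
A problem is \emph{fixed-parameter tractable} (\FPT) in $a$ and $d$ if each instance $I$ can be solved in time $f(a,d)\poly(|I|)$ with $f$ computable.

Brand, Kouteck\'y and Ordyniak~\cite{BKO19,BKO21} carried the tractability of ILP over to the mixed problem
\begin{equation}\label{MILP}
\min\{\ve c\ve x \mid A\ve x=\ve b,\ \ve l\le\ve x\le\ve u,\ \ve x\in\Z^z\times\Q^q\}, \tag{MILP}
\end{equation}
where $n=z+q$, $A\in\Z^{m\times n}$, $\ve b\in\Z^m$ and $\ve c,\ve l,\ve u\in\Z^n$. The purpose of this note is a simpler proof of their main result.

\begin{theorem}[\cite{BKO19,BKO21}]\label{thm:main}
MILP is \FPT\ parameterized by $\|A\|_\infty$ and $\min\{\td_P(A),\td_D(A)\}$.
\end{theorem}

As in their work, we confine the continuous variables to a grid, rescale, and call the known algorithm for ILP. What has to be proved is that a grid depending only on $a$ and $d$ is fine enough. Put
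\[
K:=(2a)^{2^d-1} \qquad\text{and}\qquad M:=\lcm(1,2,\dots,K).
\]

\begin{theorem}\label{thm:frac}
For every feasible solution $\ve x^*$ of~\eqref{MILP} there is a feasible solution $\ve x$ with $\ve c\ve x\le\ve c\ve x^*$ and $M\ve x\in\Z^n$. If $\td_P(A)=d$, then moreover each coordinate of $\ve x$ has denominator at most $K$.
\end{theorem}

The idea is to solve a linear system in the usual way, starting at the leaves of a treedepth decomposition. No equation contains two leaves, so eliminating one leaf does not interfere with eliminating another. Each equation is thus modified at most $d$ times, however large the system is. Lemma~\ref{lem:key} makes this precise, and it is the only non-routine step of the proof.

\medskip
The resulting bounds are close to the truth. The following examples are not needed for the two theorems.

\begin{lemma}\label{lem:lower}
For all integers $a\ge2$ and $d\ge3$, there are instances of~\eqref{MILP} with $\|A\|_\infty=a$ and a unique feasible solution such that, respectively,
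\begin{enumerate}
\item $\td_P(A)=\td_D(A)=d$, and some coordinate has denominator $a^{2^d-1}$;
\item $\td_D(A)\le d$, and the denominator of some coordinate is the product of all primes below $a^{2^{d-2}}$.
\end{enumerate}
\end{lemma}

\subsection*{Related Work}
The closest work is~\cite{BKO19}. We take from it the scaling reduction, the passage to inverses of submatrices, and the use of transposition for the dual case. Its denominator bound is also proved by elimination, but one block at a time. That proof combines an induction on the topological height of the decomposition, an inner induction on the number of non-square blocks, block inversion, and Cramer's rule. The conference version~\cite{BKO21}, as we recall it, streamlines this by locating a submatrix of order about $d!$ and bounding its determinant. Lemma~\ref{lem:key} replaces these analyses. It needs no classification or counting of blocks and no determinant estimate.

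A second route goes through Graver bases. Knop, Pilipczuk and Wrochna~\cite{KPW} bound the $\ell_1$-norm of the Graver elements of $A$ by $(2a+1)^{2^{\td_D(A)}-1}$. For invertible $B$, applying this to $(B~~{-\ve e_i})$ bounds the denominators in the $i$-th column of $B^{-1}$; see~\cite{ENV} for the general connection between circuits and denominators. We therefore do not claim the order of magnitude of $K$ as new. On that route, however, the work is done by the Graver bound, which needs its own induction on treedepth together with conformal decompositions and norm estimates for kernel vectors. Our reduction uses none of this.

The tools we do use are classical. Eliminating along a tree from its leaves is standard in sparse matrix factorization~\cite{Liu}, where treedepth is known as minimum elimination tree height. Our row operation is that of division-free Gaussian elimination~\cite[Section~9.2]{GCL}. Our contribution is the observation that these two tools give Theorem~\ref{thm:frac} directly.

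Among later results, Brand, Kouteck\'y, Lassota and Ordyniak~\cite{BKLO} show that the problem becomes hard when $\ve b,\ve l,\ve u$ may be fractional. Ligthart~\cite{Lig} establishes an integer decomposition property for bounded-treedepth matrices after a bounded dilation, using Graver bounds.

\section{Preliminaries}
Vectors are set in boldface, and $\ve x_J$ is the restriction of $\ve x$ to the index set $J$. The \emph{support} of a vector is the set of indices of its non-zero entries. Denominators refer to fractions in lowest terms. The subscripts $\Z$ and $\Q$ select the integer and the continuous variables, as in $A=(A_\Z~A_\Q)$.

\subsection{Scaling MILP to ILP}
We use the pure integer case as a black box, as do~\cite{BKO19,BKO21}.

\begin{proposition}[{\cite[Theorem~1 and its corollary]{EHKKLO}; see also~\cite{KLO}}]\label{prop:ilp}
There is a computable function $h$ such that every instance $I$ of~\eqref{MILP} with $q=0$ can be solved in time $h(a,d)\poly(|I|)$, and also with $h(a,d)\poly(m+n)$ arithmetic operations.
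\end{proposition}

We may take $h$ to be non-decreasing. Substituting $\ve x=(\ve y_\Z,\ve y_\Q/M)$ in~\eqref{MILP}, and multiplying the equations and the objective by $M$, gives the integer program
\begin{equation}\label{ILP}
\begin{aligned}
\min\{M\ve c_\Z\ve y_\Z+\ve c_\Q\ve y_\Q \mid{}& MA_\Z\ve y_\Z+A_\Q\ve y_\Q=M\ve b,\\
&\ve l_\Z\le\ve y_\Z\le\ve u_\Z,\ \ M\ve l_\Q\le\ve y_\Q\le M\ve u_\Q,\ \ \ve y\in\Z^n\}.
\end{aligned}\tag{ILP$_M$}
\end{equation}
The substitution is a bijection between the feasible solutions $\ve y$ of~\eqref{ILP} and those feasible solutions $\ve x$ of~\eqref{MILP} for which $M\ve x$ is integral. The objective value of $\ve y$ is $M\ve c\ve x$.

\subsection{Treedepth and Chains}\label{sec:td}
Let $F$ be a rooted forest. A \emph{leaf} is a vertex without children. For a leaf $v$, let $P_v$ consist of $v$ and all its ancestors. The \emph{height} of $F$ is the largest size of a set $P_v$, and a \emph{chain} is a subset of some $P_v$. The empty forest has height $0$, and the empty set is always a chain. Note that a chain containing a leaf $v$ lies in $P_v$, and so contains no other leaf.

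A \emph{$\td$-decomposition} of a graph $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are an ancestor and a descendant. The \emph{treedepth} $\td(G)$ is the least height of such a forest. In terms of matrices,
\begin{quote}
$F$ is a $\td$-decomposition of $G_P(A)$ if and only if the support of every row of $A$ is a chain of $F$.
\end{quote}
Treedepth does not increase under taking subgraphs, so $\td_P$ and $\td_D$ do not increase under taking submatrices. Whether $\td(G)\le k$ can be decided in time $2^{O(k^2)}\poly(|V(G)|)$~\cite{RRSS}.

\section{Fractionality by Elimination of Leaves}
We begin with square systems. To make the induction work, we bound a common denominator for a whole chain of variables.

\begin{lemma}\label{lem:key}
Let $a\ge1$ and $d\ge0$ be integers. Let $B$ be an invertible integer matrix with $\|B\|_\infty\le a$, and let $F$ be a $\td$-decomposition of $G_P(B)$ of height at most $d$. If $B\ve x$ is integral, then for every chain $C$ of $F$ there is a positive integer $\delta\le(2a)^{2^d-1}$ such that $\delta\ve x_C$ is integral.
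\end{lemma}

\begin{proof}
We use induction on $d$, for all $a$ at once. If $F$ is empty, in particular if $d=0$, take $\delta=1$. Now let $F$ be non-empty.

\emph{Elimination.} For each leaf $v$, choose a row $\ve p^v$ of $B$ with $p^v_v\ne0$ and call it the \emph{pivot row} of $v$. It exists because $B$ has no zero column. No row has two leaves in its support, so different leaves have different pivot rows. Replace each non-pivot row $\ve r$ that has a leaf $v$ in its support by
\[
p^v_v\,\ve r-r_v\,\ve p^v .
\]
Both $\ve r$ and $\ve p^v$ are supported on $P_v$. Hence the new row is supported on the chain $P_v\setminus\{v\}$, and its entries have absolute value at most $2a^2$.

These row operations are reversible, and the product of each row with $\ve x$ is still an integer. Listing the leaves and their pivot rows last, we have obtained an invertible matrix
\[
\begin{pmatrix}B'&0\\ *&D\end{pmatrix}
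\]
with $D$ square and diagonal. So $B'$ is invertible, $\|B'\|_\infty\le2a^2$, and $B'\ve x'$ is integral, where $\ve x'$ is $\ve x$ without the leaf coordinates. Deleting all leaves from $F$ gives a $\td$-decomposition of $G_P(B')$ of height at most $d-1$. Thus the induction hypothesis applies to $B'$, with $2a^2$ in place of $a$.

\emph{Back substitution.} It suffices to treat $C=P_v$ for a leaf $v$. By induction, the $x_j$ with $j\in P_v\setminus\{v\}$ have a common denominator
\[
\delta'\le(4a^2)^{2^{d-1}-1}=(2a)^{2^d-2}.
\]
Since $\ve p^v\ve x$ is an integer and $\ve p^v$ is supported on $P_v$, the number $\delta'p^v_vx_v$ is an integer as well. So $\delta:=|p^v_v|\,\delta'\le(2a)^{2^d-1}$ works.
\end{proof}

From here on, $a$, $d$, $K$ and $M$ again refer to the matrix $A$ of~\eqref{MILP}.

\begin{corollary}\label{cor:inv}
If $B$ is an invertible submatrix of $A$, then all entries of $B^{-1}$ have denominator at most $K$. In particular, $MB^{-1}$ is integral.
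\end{corollary}

\begin{proof}
Since $(B^\intercal)^{-1}=(B^{-1})^\intercal$, we may transpose if necessary and assume $\td_P(B)\le d$. Apply Lemma~\ref{lem:key} to each column $\ve x$ of $B^{-1}$ and each one-element chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\ve x$ be a vertex that minimizes $\ve c\ve x$ over the polytope
\[
Q:=\{\ve x\in\R^n \mid A\ve x=\ve b,\ \lfloor\ve x^*\rfloor\le\ve x\le\lceil\ve x^*\rceil\}.
\]
As $\ve x^*\in Q$, we have $\ve c\ve x\le\ve c\ve x^*$. The vertex $\ve x$ is rational, agrees with $\ve x^*$ on the integer variables, and lies between the integral vectors $\ve l$ and $\ve u$. So it is feasible for~\eqref{MILP}.

Let $J:=\{j \mid x_j\notin\Z\}$. We may assume $J\neq\emptyset$. The columns of $A$ indexed by $J$ are linearly independent: otherwise some non-zero $\ve g\in\ker A$ is supported on $J$, and $\ve x\pm\varepsilon\ve g\in Q$ for small $\varepsilon>0$, which is impossible at a vertex. Hence these columns and $|J|$ suitable rows form an invertible submatrix $B$.

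The vector $B\ve x_J$ is integral, because $\ve b$ and the coordinates of $\ve x$ outside $J$ are. By Corollary~\ref{cor:inv}, $M\ve x_J=(MB^{-1})(B\ve x_J)$ is integral too. If $\td_P(A)=d$, then Lemma~\ref{lem:key} applies directly to $B$ and $\ve x_J$, and bounds each denominator by $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find $d$ by testing both $G_P(A)$ and $G_D(A)$ for treedepth at most $k$, for increasing $k$. Then compute $M$ and write down~\eqref{ILP}. Its matrix has the same non-zero pattern as $A$, hence the same primal and dual graphs, and its entries have absolute value at most $aM$. Its encoding length is $O(|I|\log(2M))$. Since $M$ is a computable function of $a$ and $d$, Proposition~\ref{prop:ilp} solves it in time $f(a,d)\poly(|I|)$ for a computable $f$.

By Theorem~\ref{thm:frac}, every feasible solution of~\eqref{MILP} is matched or improved by one that comes from~\eqref{ILP}. So if~\eqref{ILP} is infeasible, then so is~\eqref{MILP}. Otherwise, an optimum $\ve y$ of~\eqref{ILP} yields the optimum $(\ve y_\Z,\ve y_\Q/M)$ of~\eqref{MILP}.
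\end{proof}

\begin{remark}
With the second bound of Proposition~\ref{prop:ilp}, the same algorithm uses $f(a,d)\poly(m+n)$ arithmetic operations, whatever the size of $\ve b,\ve c,\ve l,\ve u$.
\end{remark}

\section{Instances of High Fractionality}
The first instance below is the bidiagonal example of~\cite{BKO19}, with $a$ in place of $2$. The second encodes numbers by their digits as in~\cite{KPW}, and joins many such encodings in the manner of Klein~\cite{Klein}.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
All variables are continuous. We use that a path on $2^k-1$ vertices has treedepth $k$.

For part~1, let $n=2^d-1$. Impose $\ve 0\le\ve x\le\ve 1$, the equations $ax_i=x_{i+1}$ for $1\le i<n$, and $ax_n=1$. Both graphs are paths on $n$ vertices, and the only solution has $x_1=a^{-n}$.

For part~2, let $k=2^{d-2}-1$ and $N=a^{k+1}$. Write each prime $p<N$ as $p=\sum_{i=0}^k\gamma_{p,i}a^i$ with digits $0\le\gamma_{p,i}<a$. Take variables $s$ and $y_{p,0},\dots,y_{p,k}$ in $[0,N]$, and impose
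\[
y_{p,i}=a\,y_{p,i-1}\quad(1\le i\le k),\qquad \sum_{i=0}^k\gamma_{p,i}\,y_{p,i}=1
\]
for each $p$, together with $s=\sum_p y_{p,0}$. The only solution has $y_{p,i}=a^i/p$ and $s=\sum_p1/p$, and the denominator of $s$ is $\prod_p p$. In the dual graph, deleting the equation for $s$ separates the primes from one another. Deleting the digit equation of a prime then leaves a path on $k$ vertices. Hence $\td_D(A)\le2+(d-2)=d$.
\end{proof}

\begin{remark}
Part~1 shows that the exponent $2^d-1$ of $a$ in $K$ cannot be lowered. By Chebyshev's estimates, $M=2^{O(K)}$, and the primes below $N$ have product $2^{\Omega(N)}$. For $a\ge2$ and large $d$, the worst-case denominators of optimal solutions are therefore $a^{\Theta(2^d)}$ for primal treedepth $d$, and $2^{a^{\Theta(2^d)}}$ for dual treedepth $d$. In particular, the last assertion of Theorem~\ref{thm:frac} has no dual analogue.
\end{remark}

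\end{document}
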